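\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Form factor independent bounds on the peak shifts due to
$B^{(*)}\bar B^{(*)}$ rescattering in $\Upsilon(5S)$ dipion transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far $B^{(*)}\bar B^{(*)}$ rescattering can displace the
$\Upsilon(5S)$ peak in $e^+e^-\to\Upsilon(1S,2S,3S)\pi^+\pi^-$. The
existing prediction, an upward shift of 7--20 MeV, keeps only the
absorptive part of the meson loop, whose square carries the sixth power
of the meson momentum $p$. We keep the complete nonrelativistic loop and
prove that, for any product of Gaussian and pole form factors, its squared
modulus grows more slowly than $p^{2/3}$. The pure Gaussian is extremal,
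and the exponent cannot be lowered to $0.65$. With the present resonance
parameters a loop moves the peak by between $-3.1$ and $+0.25$ MeV,
whatever the cutoffs. Over much of the parameter range considered before,
its shift relative to the open bottom peak is reversed in sign. For
oscillator vertices with any number of nodes the sharp limit is $p^2$. A
relative shift of several MeV is then possible, but it comes from the
motion of the open bottom peak.
\end{abstract}

\maketitle

\section{Introduction}

Hadronic transitions of heavy quarkonia above the open flavor thresholds
probe the coupling of these states to heavy meson pairs (for a recent
review see~\cite{Review}). The best known case is the $\Upsilon(5S)$, or
$\Upsilon(10860)$, whose dipion widths exceed those of the lower $\Upsilon$
states by two orders of magnitude~\cite{Belle08}. Meng and
Chao~\cite{MC1} attributed this to the decay into $B^{(*)}\bar B^{(*)}$
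followed by rescattering into $\Upsilon(1S,2S,3S)\pi^+\pi^-$. They took the
loop to be dominated by its absorptive part, so that the rate contains a
factor $p^6$, where $p$ is the meson momentum. From this steep energy
dependence they predicted~\cite{MC2} that the dipion peaks lie 7--20 MeV
above the open bottom peak, and proposed the shift as a test of the
mechanism.

Belle then found a difference of $9\pm4$ MeV between the masses fitted to
the dipion and to the inclusive cross sections~\cite{Belle10}. A later scan
gave compatible masses and showed that the inclusive fit depends on an
unknown continuum~\cite{Belle16}. The exclusive $B^{(*)}\bar B^{(*)}$ cross
sections turned out to oscillate~\cite{Belle21}, and the accepted total
width has fallen from 110 to 37 MeV~\cite{PDG}. The rescattering shift is
still part of the discussion of these data~\cite{Review}.

Loops with both real and imaginary parts have been used for this resonance.
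Simonov and Veselov~\cite{SV} computed the dipion widths and spectra, and
found them very sensitive to the $5S$ wave function. H\"usken, Mitchell and
Swanson~\cite{HMS} fitted the line shapes with an analytic $K$ matrix, for
three values of a form factor scale. All these results refer to particular
form factors. We know of no statement on the size or the sign of the shift
that holds for all of them, and the real part is usually regarded as too
dependent on the cutoff to allow one~\cite{MC1}.

In this paper we show that such a statement exists. The size of the real
part does depend on the cutoff, but the logarithmic slope of the complete
loop obeys universal bounds. The physical reason is that the absorptive part
rises steeply only when the strength of the loop lies at higher energies,
and that same strength produces a large and slowly varying real part. We
derive the bounds in Sec.~II and apply them to the peak positions in
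Sec.~III.

\section{The rescattering model with the complete loop}

We use the model of Ref.~\cite{MC2} and treat the mesons in the loop
nonrelativistically. Consider first one pair of mesons of mass $m$, and let
$E=\sqrt s$ and $\epsilon=E-2m=p^2/m$. At loop momentum $\vec k$ the
$\Upsilon(5S)$ vertex is $k_i e^{-\alpha k^2}$~\cite{PW}. The pair turns
into an S-wave dipion and a lower state $\Upsilon'$ of mass $M'$, through a
second P-wave vertex and the exchange of a meson of four-momentum $q$.

With $x=k^2/m$ and $b=2m-M'$ one has $m^2-q^2\simeq M'(x+b)$. Here we
neglect the recoil of the $\Upsilon'$. It displaces $\vec k$ by a vector
whose square is below $0.1\,mb$ in all three transitions. Each of the two
monopole form factors of Ref.~\cite{MC2} becomes $\lambda/(x+b+\lambda)$,
with $\lambda=\Lambda(\Lambda+2m)/M'$. After the angular integration the
loop is proportional to
\be
L(\epsilon)=\int_0^\infty\frac{x^{3/2}h(x)}{x-\epsilon-i0}\,dx ,
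\label{L}
\ee
where
\be
h(x)=\frac{e^{-\alpha m x}}{(x+b)(x+b+\lambda)^2}.\label{hMC}
\ee
The amplitude retained in Ref.~\cite{MC2} corresponds to
$\im L=\pi\epsilon^{3/2}h(\epsilon)$.

We shall allow any vertex function of the form
\be
h(x)=e^{-ax}\prod_{i=1}^N\frac1{x+b_i},\qquad a\ge0,\quad b_i>0,
\label{class}
\ee
with $a>0$ or $N\ge2$, so that (\ref{L}) converges. The $b_i$ may coincide.
This covers every combination of exchange propagators with Gaussian,
monopole, dipole and higher multipole form factors. Define
\be
D=\frac{\epsilon L'}{L},\qquad
\nu=2\,\re D=\frac{d\ln|L|^2}{d\ln\epsilon}.
\ee
Locally $|L|^2\sim p^{2\nu}$, so the $p^6$ rule would mean $\nu=3$. Our main
result is that, for every $h$ in (\ref{class}) and every $\epsilon>0$,
\be
-4<\nu<\frac13,\qquad 0\le\im D<1.45 .\label{main}
\ee
We first prove (\ref{main}) for a Gaussian. We then show that no other $h$
gives a value of $D$ outside the convex hull of the Gaussian values.

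It is convenient to treat the Gaussian together with its radial
excitations, which are needed in Sec.~III. Let $\ell_n$ be the Laguerre
polynomial $L_n^{(3/2)}$, and put
\be
Q_n(z)=\int_0^\infty\frac{x^{3/2}e^{-x}\ell_n(x)}{x-z}\,dx .
\ee
For real $z>0$ we take the value above the cut. In terms of Tricomi's
function, $Q_n=\Gamma(n+\frac52)\,U(n+1,-\frac12,-z)$. It is positive and
bounded for $z\le0$, and
\begin{eqnarray}
Q_n(z)&=&Q_n(0)\,{}_1F_1(n+1;-\tfrac12;-z)\nonumber\\
&&+\,\pi(-z)^{3/2}e^{-z}\ell_n(z).\label{Qn}
\end{eqnarray}
For $z=t>0$ the two terms are the real and the imaginary part. Hence
\be
F(t)=e^t\left|\frac{Q_n(t)}{Q_n(0)}\right|^2=\sum_{j\ge0}c_jt^j
\label{F}
\ee
extends to an entire function. Its value at $t=-y<0$ is a constant times
$e^{-y}Q_n(-y)^2-2\pi y^{3/2}\ell_n(-y)Q_n(-y)$, which grows at most like a
power of $y$.

Let $\vartheta=t\,d/dt$ and $K=4n+5$. By Kummer's equation, the real and
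imaginary parts of $v=e^{t/2}Q_n$ obey
$\vartheta(\vartheta-\frac32)v+\frac14t(K-t)v=0$. Their squares, and
therefore $F$, obey
\be
\big[\vartheta(\vartheta-\tfrac32)(\vartheta-3)+Kt(\vartheta-1)
-t^2(\vartheta-\tfrac12)\big]F=0 .\label{ode}
\ee
This gives $c_0=1$, $c_1=K$, $c_2=\frac12$, leaves $c_3$ free, and for
$j\ge3$ requires
\begin{eqnarray}
(2j-3)c_{j-1}&=&2K(j-1)c_j\nonumber\\
&&+(j+1)(j-2)(2j-1)c_{j+1}.\label{rec}
\end{eqnarray}
We claim that
\be
0<jc_j\le c_{j-1}\qquad(j\ge2).\label{pos}
\ee
Positivity properties of this kind are known from Durand's Nicholson-type
formulas for functions of the second kind~\cite{Durand}. The following
direct argument gives the form we need.

In terms of $d_j=c_{j-1}/c_j-j$, Eq.~(\ref{rec}) reads
\be
(2j-3)d_j=2(K-1)(j-1)-\frac{(j-2)(2j-1)d_{j+1}}{j+1+d_{j+1}} .
\label{d}
\ee
Let $I_j=[0,\,2(K-1)(j-1)/(2j-3)]$. If $d_{j+1}\in I_{j+1}$, the last term
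of (\ref{d}) lies between $0$ and $2(K-1)j(j-2)/(j+1)$. It follows that
\be
d_j\in I_j,\qquad d_j>\frac{2(K-1)}{j+1}.\label{dlow}
\ee
By compactness, (\ref{d}) thus has a solution with $d_j\in I_j$ for all
$j\ge3$. Together with $c_0,c_1,c_2$ it defines a solution $\tilde F$ of
(\ref{ode}) whose coefficients satisfy (\ref{pos}). In particular
$\tilde F(-y)=O(e^y)$.

The difference $F-\tilde F$ is a series solution of (\ref{ode}) starting at
$t^3$. It is therefore a multiple of $(\im v)^2\propto
t^3e^{-t}\ell_n(t)^2$, which grows like $y^{2n+3}e^y$ at $t=-y$. Neither $F$
nor $\tilde F$ grows so fast, so the multiple is zero. This proves
(\ref{pos}) and (\ref{dlow}) for $F$.

The slope of $|Q_n|^2$ is $\nu_n=tF'/F-t$. By (\ref{pos}), the series
$(1-\nu_n)F=1+\sum_{j\ge1}[c_{j-1}-(j-1)c_j]t^j$ has positive coefficients.
Also $tF'>F-1$ and $F>1+Kt$. Hence, for all $n$ and $t>0$,
\be
1-t-\frac1{1+Kt}<\nu_n(t)<1 .\label{nodes}
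\ee
The upper limit is approached at $t=K^{-1/2}$ as $n\to\infty$.

For $n=0$ we can say more. Here $K=5$, and expanding (\ref{Qn}) with
$Q_0(0)=\sqrt\pi/2$ gives $c_3=4\pi-\frac{25}2=0.066371$. Then (\ref{rec})
gives $c_4=0.008629$ and $c_5=0.001042$. In the series of
$(\frac13-\nu_0)F$ all terms beyond $t^2$ are positive by (\ref{pos}), so
\be
(\tfrac13-\nu_0)F>\tfrac16(2-14t+25t^2)>0 .
\ee
The last step holds because the discriminant is $196-200<0$. The same
coefficients give $\nu_0(\frac14)=0.3265$, so the limit $\frac13$ is
nearly reached.

For the lower limit, insert $d_{j+1}>8/(j+2)$ into (\ref{d}). This gives
$d_j<4$ whenever $3j^2-13j-6\ge0$, that is, for $j\ge5$. The coefficient of
$t^j$ in $(\nu_0+4)F$ is $(4-d_j)c_j$, and so
\begin{eqnarray}
(\nu_0+4)F&>&4+24t-2t^2-0.036\,t^3\nonumber\\
&&+\,0.0026\,t^4+0.00075\,t^5 .
\end{eqnarray}
The right side is positive, since $24/t+0.00075\,t^3>3$ and
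$0.0026\,t^2-0.036\,t>-0.13$.

It remains to bound the imaginary part. Write $g=Q_0$ and $D_0=zg'/g$. An
integration by parts gives $zg'=(\frac32-z)g-\Gamma(\frac52)$. Thus for
$t>0$
\be
0<\im D_0=\frac{3\sqrt\pi\,t^{3/2}}{F}
\le\frac{3\sqrt\pi}{\sqrt{10}+2\sqrt{c_3}}<1.45 ,\label{Y}
\ee
where we used $1+c_3t^3\ge2\sqrt{c_3}\,t^{3/2}$ and
$5t+t^2/2\ge\sqrt{10}\,t^{3/2}$. For $t\le0$ the integral defining $g$ shows
that $-1<D_0\le0$. At infinity $g\sim-\Gamma(\frac52)/z$ and $D_0\to-1$. So
the closed convex hull of $D_0(\mathbb R)$ lies in the region (\ref{main}).

We record two further properties of $g$. First, it has no zeros in the
closed upper half plane, so $D_0$ is analytic in the half plane, and bounded
and continuous up to its boundary. Second, its phase $\phi(t)$ vanishes for
$t\le0$ and, by (\ref{Y}), increases continuously to $\pi$.

We now turn to a general $h$ with $N\ge1$. It is a superposition of
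Gaussians,
\be
h(x)=\int_0^\infty\mu(A)e^{-Ax}dA ,
\ee
where $\mu$ is the convolution of the functions $e_i(A)=e^{-b_iA}$, $A>0$,
translated by $a$. The weight $\ln\mu$ is concave in $A$, since convolution
preserves this property. It is also concave in $\ln A$. This is equivalent to
saying that $\mu^c/\mu$ is nondecreasing for each $c>1$, where
$\mu^c(A)=\mu(A/c)$, and it is clear for $N=1$.

To pass from $N$ to $N+1$ we use a standard fact~\cite{Karlin}: if $f$ is
log-concave and $u_2/u_1$ is nondecreasing, then so is $(f*u_2)/(f*u_1)$.
With $e=e_{N+1}$,
\be
\frac{(\mu*e)^c}{\mu*e}\ \propto\
\frac{\mu^c*e^c}{\mu^c*e}\cdot\frac{\mu^c*e}{\mu*e},
\ee
and both factors are nondecreasing. This completes the induction.

Since $L(\epsilon)=\int\mu(A)A^{-3/2}g(A\epsilon)\,dA$, we obtain
\be
D(\epsilon)=\frac{\int\kappa(x)g(x)D_0(x)\,dx}{\int\kappa(x)g(x)\,dx},
\label{avg}
\ee
with $\kappa(x)=x^{-3/2}\mu(x/\epsilon)$. This function is integrable, and
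$\ln\kappa$ is concave in $\ln x$. Such weights are the hyperbolically
monotone densities of Bondesson~\cite{Bondesson}.

Equation (\ref{avg}) is an average with the complex weight $\kappa g$, and
in general such an average is not confined by the values being averaged. We
show that here it lies in the closed convex hull of $D_0(\mathbb R)$. This is
a half-plane analogue of the convex hull lemma of Ruscheweyh and
Sheil-Small~\cite{RS}, whose strategy we adapt.

Restrict $\kappa$ to a compact subinterval of $(0,\infty)$, take $\eta>0$,
and define $\langle f\rangle=\int\kappa(x)f(x+i\eta)\,dx$. The restriction
and $\eta$ are removed at the end by dominated convergence. For
$\langle f\rangle\ne0$ and real $t$ let
\be
R_f(t)=\frac1{\langle f\rangle}\left\langle\frac{f(z)}{t-z}\right\rangle .
\ee
Its poles lie in the upper half plane, those of its complex conjugate lie in
the lower one, and $\im R_f=O(t^{-2})$. Let $H$ be analytic in the upper half
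plane, and bounded and continuous up to the real axis. Closing the contour
upward gives
\be
\frac{\langle fH\rangle}{\langle f\rangle}
=\frac1\pi\int_{-\infty}^\infty H(t)\,\im R_f(t)\,dt .\label{rep}
\ee
The case $H=1$ shows that the weight $\im R_f/\pi$ integrates to one. It is
therefore enough to prove $\im R_g>0$, which takes three steps.

(i) The phase $\theta(t)\in(0,\pi)$ of $T(t)=\langle1/(t-z)\rangle$ is
strictly decreasing. Indeed, in the limit $\eta\to0$ it equals $\pi$ to the
left of the support of $\kappa$ and $0$ to the right. Inside the support,
\be
\pi\cot\theta(t)={\rm P}\!\!\int_0^\infty
\frac{\kappa(ty)}{\kappa(t)}\,\frac{dy}{1-y}.
\ee
By concavity in $\ln x$, the ratio $\kappa(ty)/\kappa(t)$ is nondecreasing in
$t$ for $y<1$ and nonincreasing for $y>1$. Hence the limiting phase is
nonincreasing. The phase at $\eta>0$ is its Poisson integral, and so
decreases strictly.

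(ii) For real $w$ take $f=1/(w-z)$. Partial fractions give
\be
R_f(t)=\frac{T(t)/T(w)-1}{w-t},
\ee
and (i) implies $\im R_f(t)>0$ for $t\ne w$.

(iii) For real $u$ take $H=e^{-i\phi(u)}(u-z)g(z)$, which is bounded. On the
real axis
\be
\im H(t)=(u-t)|g(t)|\sin[\phi(t)-\phi(u)]\le0 ,
\ee
and it is not identically zero. By (\ref{rep}) and (ii), the imaginary part
of $\langle H/(w-z)\rangle/T(w)$ is negative. Put $Z=\langle g\rangle/T(w)$,
which is nonzero because $\im g>0$ in the upper half plane. Writing
$u-z=(w-z)+(u-w)$, we find for every real $u$
\be
\im\Big\{e^{-i\phi(u)}Z\,\big[1+(u-w)R_g(w)\big]\Big\}<0 .\label{key}
\ee
As $\phi$ takes every value in $[0,\pi)$, we can choose $u=u_0$ such that
$\zeta=e^{-i\phi(u_0)}Z$ is real. At $u=w$, Eq.~(\ref{key}) says
$\zeta\sin[\phi(u_0)-\phi(w)]<0$, and hence $\zeta(u_0-w)<0$. At $u=u_0$ it
says $\zeta(u_0-w)\,\im R_g(w)<0$. Therefore $\im R_g(w)>0$.

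Equation (\ref{rep}) with $f=g$ and $H=D_0$ now places $D$ in the convex hull
of the Gaussian values, and (\ref{main}) is proved. The best possible limits
on $\nu$ are the maximum and the minimum of $\nu_0(t)$, and they are attained
by the pure Gaussian.

The bound shows that the two assumptions behind the $p^6$ rule, a steep
absorptive part and a small real part, exclude each other. Let
$\nu_{\rm abs}$ be the slope of $(\im L)^2$. Differentiating
$\im L=|L|\sin\arg L$ gives $\nu_{\rm abs}=\nu+2\,\im D\,\re L/\im L$. So
whenever $\nu_{\rm abs}>\frac13$,
\be
\frac{\re L}{\im L}>\frac{\nu_{\rm abs}-1/3}{2.9}.
\ee
Likewise, raising $p$ by the factor $3.84$ that separates the $\Upsilon(4S)$
from the $\Upsilon(5S)$ multiplies $p^6$ by about 3200~\cite{MC2}. At fixed
$h$ it multiplies $|L|^2$ by less than $3.84^{2/3}<2.5$.

\section{Peak shifts in the $\Upsilon(5S)$ line shapes}

The dipion cross section is the product of a factor $G(E)$ common to all
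channels, the squared loop, and a final state factor $\Phi(E)$. The last one
contains the phase space and the $\pi\pi$ interaction. It is present for any
production mechanism, so we first divide it out and consider
\be
\hat\sigma(E)=G(E)|L|^2,\qquad G=\frac1{(E-M)^2+\Gamma^2/4}.
\ee
With $\delta=E-M$ and $\epsilon_0=M-2m$, the derivative of $\hat\sigma$ has
the sign of
\be
\nu-\frac{2\delta(\epsilon_0+\delta)}{\delta^2+\Gamma^2/4}.\label{sign}
\ee
For constant $\nu$ the zero of (\ref{sign}) nearest to $\delta=0$ is
\be
\delta(\nu)=\frac{\nu\,\Gamma^2/4}
{\epsilon_0+\sqrt{\epsilon_0^2+\nu(2-\nu)\Gamma^2/4}}
\simeq\frac{\nu\,\Gamma^2}{8\epsilon_0}.\label{delta}
\ee
By (\ref{main}), $\hat\sigma$ decreases at all $\delta>\delta(\frac13)$,
however $\nu$ varies with the energy.

As a first comparison take $M=10865$ MeV, $\Gamma=110$ MeV and the $B\bar B$
loop. In this case the $p^6$ rule gives a shift of 15 MeV~\cite{MC2}. The
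complete loop gives less than $1.7$ MeV for every $h$ in (\ref{class}).

Next take the present values~\cite{PDG}, $M=10885.2$ MeV and $\Gamma=37$ MeV,
and the $B^*\bar B^*$ loop, with $m=5324.7$ MeV and $\epsilon_0=235.8$ MeV.
The lower limit in (\ref{main}) makes (\ref{sign}) positive for
$-75<\delta<-3.1$ MeV. Every maximum above $M-75$ MeV therefore satisfies
\be
-3.1~{\rm MeV}<\delta<0.25~{\rm MeV}.\label{window}
\ee
The smaller width would by itself reduce any estimate of the shift about
ninefold. The reduction of $\nu$ from 3 to below $\frac13$ comes in addition
to this, and removes the dependence of the limit on the form factors.

The test proposed in Ref.~\cite{MC2} is the shift relative to the open bottom
channel. There $\sigma_{\rm open}\propto G\,p^3e^{-2\alpha p^2}$, so $G$
cancels in the ratio, and
\be
\frac{d\ln(\hat\sigma/\sigma_{\rm open})}{d\ln\epsilon}
=\nu-\frac32+2\alpha p^2<2\alpha p^2-\frac76 .\label{ratio}
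\ee
In any energy window with $\alpha p^2\le7/12$ the ratio is thus decreasing,
and the maximum of $\hat\sigma$ cannot lie above that of
$\sigma_{\rm open}$. This conclusion is independent of the form of $G$, and
so allows for an energy dependent total width. At the resonance the condition
is met for $\alpha\le0.46$ GeV$^{-2}$, nearly half of the range
0--1 GeV$^{-2}$ studied in Ref.~\cite{MC2}.

The absorptive part alone gives the opposite sign. With (\ref{hMC}) it
replaces the slope (\ref{ratio}) by
\be
\frac32-\frac{2\epsilon}{\epsilon+b}-\frac{4\epsilon}{\epsilon+b+\lambda}.
\label{absratio}
\ee
For the $\Upsilon(1S)$ and $\Lambda=660$ MeV we have $b=1.189$ GeV and
$\lambda=0.789$ GeV, and (\ref{absratio}) is about $0.8$. To leading order in
$\Gamma^2$, the relative shift is the slope times $\Gamma^2/8\epsilon_0$. The
two treatments are compared in Table~\ref{tab}. With the old parameters the
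absorptive part gives $5.6$ MeV for all $\alpha$, to be compared with the
7 MeV found in Ref.~\cite{MC2} with $\Phi$ included. The complete loop stays
below this value throughout the range $0.3$--$0.8$ GeV$^{-2}$ preferred
there.

\begin{table}
\caption{Shift in MeV of the peak of $\hat\sigma$ relative to the
$B^*\bar B^*$ peak, to leading order in $\Gamma^2$. The absorptive values
refer to the $\Upsilon(1S)$ and Eq.~(\ref{hMC}). The limits hold for every
$\Upsilon'$ and every $h$ in (\ref{class}).}\label{tab}
\begin{tabular}{lcc}
\hline\hline
$(M,\Gamma)$ in MeV & $(10865,110)$ & $(10885.2,37)$\\
\hline
Absorptive part, any $\alpha$ & $5.6$ & $0.54$\\
Complete loop, $\alpha=0$ & $<-8.1$ & $<-0.84$\\
\quad $\alpha=0.3$ GeV$^{-2}$ & $<-3.3$ & $<-0.29$\\
\quad $\alpha=0.6$ GeV$^{-2}$ & $<1.5$ & $<0.25$\\
\quad $\alpha=0.8$ GeV$^{-2}$ & $<4.8$ & $<0.62$\\
\hline\hline
\end{tabular}
\end{table}

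So far we have kept a single threshold. Heavy quark spin symmetry, with spin
independent emission of the dipion, gives the $B\bar B$, $B\bar B^*$ and
$B^*\bar B^*$ loops a common $h$ and positive weights $\omega_c$. Consider
then $\mathcal A=\sum_c\omega_cL(\epsilon_c)$ with the physical thresholds,
$\epsilon_1>\epsilon_2>\epsilon_3$. Since $\im D=d\arg L/d\ln\epsilon$, the
three phases lie in an interval of length
$\Delta\le1.45\ln(\epsilon_1/\epsilon_3)$. For $E\ge10.85$ GeV this gives
$\Delta<0.54$.

Let $a_c=\omega_c|L(\epsilon_c)|$, and let
$\chi_c\in[-\Delta_-,\Delta_+]$ be the phases relative to $\mathcal A$, with
$\Delta_-+\Delta_+=\Delta$. Then
\be
\frac{d\ln|\mathcal A|^2}{dE}=\sum_c\frac{a_c}{|\mathcal A|\epsilon_c}
\big(\nu_c\cos\chi_c-2\,\im D_c\sin\chi_c\big).
\ee
The positive and the negative terms of $\sum a_c\sin\chi_c=0$ have the same
total magnitude $S$. Hence
$|\mathcal A|=\sum a_c\cos\chi_c\ge S(\cot\Delta_-+\cot\Delta_+)
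\ge2S\cot(\Delta/2)$. With (\ref{main}) we obtain
\be
\epsilon_3\frac{d\ln|\mathcal A|^2}{dE}
<\frac13+1.45\tan\frac\Delta2<\frac34 .
\ee
For the sum of the three loops, with any positive weights, the upward shift
is therefore below $\delta(\frac34)<0.55$ MeV.

The factor $\Phi$ adds $(\Gamma^2/8)\,d\ln\Phi/dE$ to leading order. As an
example take pure three-body phase space with a heavy $\Upsilon'$. With
$W=E-M'-2m_\pi$ and $\bar y=1-y$,
\be
\Phi\propto W^2\!\int_0^1\!dy\,
\sqrt{y\bar y\,(yW+2m_\pi)(\bar yW+2m_\pi)},
\ee
so $W\Phi'/\Phi<3$. The added shifts are then below $0.45$, $0.9$ and
$2.1$ MeV for the $\Upsilon(1S)$, $\Upsilon(2S)$ and $\Upsilon(3S)$. They
carry no information on rescattering.

The vertices (\ref{class}), like that of Ref.~\cite{MC2}, have no nodes,
whereas the nodes of the $5S$ wave function are expected to shape the open
bottom cross sections~\cite{Tornqvist,Belle21}. Their effect can be followed
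exactly if the vertices are oscillator functions with a common scale $\beta$.
With $t=k^2/\beta^2$, take $k_i\ell_4(t)e^{-t/2}$ for the $\Upsilon(5S)$ and
$k_ie^{-t/2}$ for the conversion into the $\Upsilon(1S)$. On shell
$t=p^2/\beta^2$, and
\be
\sigma_{\rm open}\propto G\,t^{3/2}e^{-t}\ell_4(t)^2,\qquad
\hat\sigma\propto G\,|Q_4(t)|^2 .
\ee
The absorptive part would put the four zeros of $\ell_4$ into both cross
sections. The complete loop has none of them, since $F>1$ in (\ref{F}).
Moreover, by (\ref{nodes}), $|Q_n|^2$ grows more slowly than $p^2$ for any
number of nodes. The upward shift of $\hat\sigma$ is thus less than
$\delta(1)<0.73$ MeV. For $\beta\ge0.6$ GeV the lower limit in (\ref{nodes})
gives $\nu_4>-2.51$ at $E\le M$, so the peak lies above $M-1.9$ MeV.

The open bottom peak is much more mobile, because a nearby zero repels it, as
in a Fano profile~\cite{Fano}. Its position solves
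\be
\frac3{2\epsilon}-\frac m{\beta^2}+\sum_{j=1}^4\frac2{\epsilon-\beta^2t_j/m}
=\frac{2\delta}{\delta^2+\Gamma^2/4},\label{open}
\ee
where $t_j=0.9785,\ 2.990,\ 6.319,\ 11.71$ are the zeros of $\ell_4$. For
$\beta=0.7$ GeV the two sides of (\ref{open}), in GeV$^{-1}$, are
$(-38.9,-42.5)$ at $\delta=-9$ MeV and $(-40.0,-39.4)$ at $\delta=-8$ MeV.
The open bottom peak lies between these points, so the dipion peak is
6--10 MeV above it. For $\beta=0.6$ GeV the two sides are $(37.5,35.8)$ at
$\delta=7$ MeV and $(36.2,39.4)$ at $\delta=8$ MeV. The dipion peak is now
6--10 MeV below the open bottom one. These examples are not fits. They show
that a relative shift of the size reported in Ref.~\cite{Belle10} can occur
with either sign while the dipion peak stays within 2 MeV of $M$.

The scope of these results should be stated. The inequalities (\ref{main})
and (\ref{nodes}) are exact for the nonrelativistic loop without recoil, and
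their application to the $\Upsilon(5S)$ inherits that approximation. They do
not cover a direct $\Upsilon(5S)\to\Upsilon'\pi\pi$ amplitude, interference
with a continuum, or sequential emission through the $Z_b$ states~\cite{Zb}.
The bound on the sum of three loops assumes weights of one sign, whereas
Ref.~\cite{MC1} reports a partial cancellation between diagrams. In that case
(\ref{main}) applies to each loop but need not apply to their sum. Finally,
(\ref{nodes}) is proved only for oscillator vertices with a common scale. For
general vertices with nodes the real part can vanish near a node, and we claim
no bound.

\section{Summary}

We have studied the peak shifts in $\Upsilon(5S)$ dipion transitions with the
complete $B^{(*)}\bar B^{(*)}$ loop. For all products of Gaussian and pole
form factors, the logarithmic derivative of the loop lies in the convex hull
of its Gaussian values. The $p^6$ rule is thereby replaced by a growth slower
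than $p^{2/3}$. With the present width, one loop raises the peak by less than
$0.25$ MeV, and the three spin channels with weights of one sign raise it by
less than $0.55$ MeV. For $\alpha p^2\le7/12$ the shift produced by the loop
relative to the open bottom peak is opposite in sign to the earlier
prediction. For oscillator vertices the nodes disappear from the dipion line
shape and displace only the open bottom peak. An upward shift of 7--20 MeV is
therefore not a general consequence of rescattering. Within these models the
dipion peak, corrected for the final state factor, measures the resonance mass
to about 3 MeV.

\end{document}
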